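\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{One differentiation shows that a projective\\ Minkowski billiard is standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\rr{\mathbb R}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Glutsyuk proved that a Minkowski billiard whose reflection law is projective is a
Euclidean billiard. Glutsyuk and Matveev reproved this in $C^1$-smoothness,
together with a semi-local and a local version. We obtain all three statements,
in $C^1$-smoothness and in every dimension, from one short computation. It uses
only the implicit function theorem and the chain rule, and it produces the
equation of the required quadric explicitly.
\end{abstract}

\section{Introduction}

The law ``the angle of reflection equals the angle of incidence'' has two
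well-known generalisations: the projective billiards of S.~Tabachnikov
\cite{Tab97} and the Minkowski billiards of E.~Gutkin and S.~Tabachnikov
\cite{GT02}. The latter also appear in symplectic and convex geometry, see
\cite{AO,AKO}.

A.~Glutsyuk \cite{Glu24} showed, assuming $C^6$-smoothness, that only the
standard billiard belongs to both classes. A much simpler proof, valid in
$C^1$-smoothness, is due to A.~Glutsyuk and V.\,S.~Matveev \cite{GM24}. Theorems
\ref{thm:main}, \ref{thloc} and \ref{thgen} below are the three theorems of
\cite{GM24}. The purpose of this note is to give them a common, shorter and more
elementary proof.

We begin with the definitions. Let $n\ge2$, and let $K\subset\rr^n$ and
$T\subset\rr^{n*}$ be compact strictly convex bodies with $C^1$-smooth
boundaries; no central symmetry is assumed. A {\it conormal} to a hypersurface at
a point is a nonzero linear function vanishing on its tangent space. Thus the
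conormals to $\partial K$ at $q$ span a one-dimensional subspace
$\alpha_q\subset\rr^{n*}$, and the outward conormal $\nu(p)$ to $\partial T$ at
$p$ is a vector of $\rr^n$, defined up to a positive factor. One-dimensional
subspaces $\alpha\subset\rr^{n*}$ will be called {\it directions}, and
$\alpha^\perp\subset\rr^n$ is the annihilator of $\alpha$. In particular,
$\alpha_q^\perp=T_q\partial K$.

A {\it projective billiard} in $K$ assigns to each $q\in\partial K$ a linear
involution $H_q$ of $\rr^n$ whose space of fixed vectors is $T_q\partial K$. A
trajectory arriving at $q$ with velocity $v$ leaves with velocity $H_qv$. The
dependence of $H_q$ on $q$ may be arbitrary.

In the {\it Minkowski billiard} in $K$ defined by $T$, a trajectory arriving at
$q$ with velocity $\nu(p_1)$ leaves with velocity $\nu(p_2)$, where $p_2$ is the
second point of $\partial T$ on the line $p_1+\alpha_q$. If this line is tangent
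to $\partial T$, then $p_2=p_1$.

\begin{example}\label{ex}
Let $T$ be an ellipsoid. Identify $\rr^{n*}$ with $\rr^n$ by a Euclidean
structure in which $T$ is a ball. The normals to a sphere at the two ends of a
chord are mirror images in the hyperplane orthogonal to the chord. For a chord
parallel to $\alpha_q$ this hyperplane is $T_q\partial K$, so the Minkowski
billiard is the standard one.
\end{example}

The main, ``global'' statement is the converse.

\begin{theorem}\label{thm:main}
If the Minkowski billiard in $K$ defined by $T$ has the same trajectories, up to
reparametrisation, as a projective billiard in $K$, then $T$ is an ellipsoid.
\end{theorem}

Both reflection laws still make sense when $\partial K$ and $\partial T$ are
replaced by germs. This leads to the ``semi-local'' statement.

\begin{theorem}\label{thloc}
Let $U\subset\rr^n$ and $S\subset\rr^{n*}$ be germs of strictly convex
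$C^1$-smooth hypersurfaces at points $O_U$ and $O_S$, and let the line
$O_S+\alpha_{O_U}$ be tangent to $S$. Suppose $U$ carries a projective billiard
structure such that, for all $q\in U$ near $O_U$ and all incoming velocities near
$\nu(O_S)$, the projective reflection and the Minkowski reflection defined by $S$
agree up to a positive factor. Then $S$ is a part of a quadric.
\end{theorem}

The ``local'' statement involves neither a billiard table nor convexity. Let
$S_1,S_2\subset\rr^{n*}$ be disjoint $C^1$-smooth hypersurfaces. We call a
direction $\alpha$ {\it projective} for $S_1,S_2$ if the following holds.

\medskip
\noindent{\bf Projectivity assumption.} {\it There is a linear involution
$H_\alpha$ of $\rr^n$, with space of fixed vectors $\alpha^\perp$, which takes a
conormal to $S_1$ at $p_1$ to a conormal to $S_2$ at $p_2$ whenever $p_1\in S_1$,
$p_2\in S_2$ and $p_1-p_2\in\alpha$.}\footnote{The condition on the fixed vectors
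says that $H_\alpha$ is a projective billiard reflection. In \cite{GM24} it is
not repeated in the displayed assumption, but it is part of the definition of a
projective billiard and is used in the proof of the local theorem, through
\cite[Section 2.1]{GM24}.}

\begin{theorem}\label{thgen}
Let $S_1,S_2\subset\rr^{n*}$ be germs of $C^1$-smooth hypersurfaces at distinct
points $O_1,O_2$, both transversal to the line $O_1O_2$. If all directions close
to that of $O_1O_2$ are projective for $S_1,S_2$, then $S_1$ and $S_2$ lie in one
quadric, which may be a pair of hyperplanes.
\end{theorem}

The proof in \cite{GM24} first constructs affine reflections preserving the
hypersurface. Theorem \ref{thm:main} is then obtained from the Binet--Legendre
metric of $T$. Theorem \ref{thloc} requires in addition the construction of a
one-parameter group of area-preserving affine maps and a classification of its
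orbits. Theorem \ref{thgen} requires further a result on hypersurfaces with many
conic sections, proved by induction on the dimension, and a complexification
argument showing that the quadrics containing $S_1$ and $S_2$ coincide.

Our proof has two steps. The first, in Section \ref{sec:mid}, shows that the
midpoints of parallel chords lie in a hyperplane. It is a coordinate form of the
construction of affine reflections in \cite[Section 2.1]{GM24}. The second, in
Section \ref{sec:diff}, differentiates this property once with respect to the
direction of the chords. It replaces all the other arguments listed above.

The second step has a history of its own. That the midpoint property
characterises ellipsoids is the classical theorem of J.~Bertrand \cite{Ber} and
H.~Brunn \cite{Bru}; see V.~Soltan \cite{Sol} for unbounded convex sets. Closer
to our argument is a theorem of J.\,A.~Wood \cite{Wood}, see also
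\cite[Theorem 1]{Wei}: $N$ analytic germs of hypersurfaces, transversal to a line
at distinct points, lie in an algebraic hypersurface of degree $N$ if and only if
the barycentre of their intersection points with a nearby line depends affinely
on that line under parallel translations. We borrow the method used for such
results: formula \eqref{shock} below is the ``shock wave equation'' of
\cite{HP,Wei}, taken at a single direction. Our contribution is the observation
that the projectivity assumption is the derivative of Wood's condition for $N=2$,
and that in this case the method needs only $C^1$-smoothness and settles all three
theorems. None of the results just quoted is used in the proofs.

\section{Proof of Theorem \ref{thm:main}}

Let $(x,t)\in\rr^{n-1}\times\rr$ be linear coordinates on $\rr^{n*}$. We call the
direction of the $t$-axis {\it vertical}. The following proposition is proved in
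Sections \ref{sec:mid} and \ref{sec:diff} and applied to $\partial T$ in Section
\ref{sec:ell}. It will also give Theorems \ref{thloc} and \ref{thgen}.

\begin{proposition}\label{prop}
Let $D\subset\rr^{n-1}$ be a connected open set, and let $f_1,f_2\in C^1(D)$ have
disjoint graphs $S_i=\{t=f_i(x)\}$. If all directions close to the vertical one
are projective for $S_1,S_2$, then
$$P(x,t):=\bigl(t-f_1(x)\bigr)\bigl(t-f_2(x)\bigr)$$
is the restriction to $D\times\rr$ of a polynomial of degree two.
\end{proposition}

Polynomials that agree on an open set coincide, and $D$ is connected. It
therefore suffices to prove this over a small ball $B$ around an arbitrary point
of $D$.

\subsection{The midpoints of parallel chords lie in a hyperplane}\label{sec:mid}

For $y,w\in\rr^{n-1}$ consider the line $\{(y+tw,\,t)\mid t\in\rr\}$, whose
direction is spanned by $(w,1)$. By the implicit function theorem, for $y\in B$
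and small $w$ it meets $S_i$ at a height $t=t_i(y,w)$, where $t_i$ is a
$C^1$-smooth function satisfying
\begin{equation}\label{impl}
t_i=f_i(y+t_iw),\qquad t_i(y,0)=f_i(y).
\end{equation}
We claim that {\it for every small $w$, the function $t_1+t_2$ is affine in $y$.}

Fix $w$, let $\alpha$ be the direction of $(w,1)$, and use $y=x-tw$ and $t$ as
linear coordinates. The lines parallel to $\alpha$ are then the lines
$y=\mathrm{const}$, and $S_i$ is locally the graph $t=t_i(y,w)$, with conormal
$$\nu_i=dt-\sum_j\frac{\partial t_i}{\partial y_j}\,dy_j .$$
The fixed space $\alpha^\perp$ of $H_\alpha$ is spanned by
$dy_1,\dots,dy_{n-1}$. Since $H_\alpha$ is an involution, it fixes
$dt+H_\alpha(dt)$. Hence $H_\alpha(dt)=-dt+\sum_jc_j\,dy_j$ with constants $c_j$,
and
$$H_\alpha\nu_1=-dt+\sum_j\Bigl(c_j-\frac{\partial t_1}{\partial y_j}\Bigr)dy_j .$$
By assumption this is proportional to $\nu_2$ taken at the same $y$. The
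coefficient of $dt$ shows that the factor is $-1$. Thus
$\partial(t_1+t_2)/\partial y_j=c_j$ for all $j$, and the claim is proved.

\subsection{The two graphs lie in one quadric}\label{sec:diff}

Differentiating \eqref{impl} with respect to $w_j$ at $w=0$, we obtain
\begin{equation}\label{shock}
\frac{\partial t_i}{\partial w_j}(y,0)=f_i(y)\,\frac{\partial f_i}{\partial y_j}(y).
\end{equation}
Summing over $i=1,2$ gives
$$\frac{\partial}{\partial y_j}\bigl(f_1^2+f_2^2\bigr)
=2\,\frac{\partial(t_1+t_2)}{\partial w_j}\Big|_{w=0}.$$
The right-hand side is a pointwise limit of difference quotients which, by the
claim, are affine in $y$. So it is itself affine in $y$. All first partial
derivatives of $f_1^2+f_2^2$ are therefore affine, and $f_1^2+f_2^2$ is a
polynomial of degree at most two on $B$. By the claim with $w=0$, the function
$f_1+f_2$ is affine. Consequently
$$P=t^2-(f_1+f_2)\,t+\tfrac12\bigl((f_1+f_2)^2-(f_1^2+f_2^2)\bigr)$$
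is a polynomial of degree two. Proposition \ref{prop} is proved.

\begin{remark}
The projectivity assumption was needed only for $w=0$ and for $n-1$ sequences of
nonzero values of $w$ tending to $0$, one on each coordinate axis.
\end{remark}

\subsection{$T$ is an ellipsoid}\label{sec:ell}

We now assume the hypotheses of Theorem \ref{thm:main}. Let $p_1\ne p_2$ be points
of $\partial T$ with $p_1-p_2\in\alpha_q$. By strict convexity, $\nu(p_1)$ and
$\nu(p_2)$ take values of opposite signs on $p_1-p_2$, that is, they point to
opposite sides of $T_q\partial K$. So one of them is an incoming velocity at $q$,
and the other is its Minkowski reflection. The two billiards coincide and $H_q$ is
an involution, so
\begin{equation}\label{refl}
H_q\,\nu(p_1)\ \text{ is proportional to }\ \nu(p_2).
\end{equation}
Every direction is of the form $\alpha_q$: take for $q$ the point of $K$ at which
a linear function spanning it is maximal. Hence every direction is projective for
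any two disjoint open pieces of $\partial T$.

Let $D$ be the projection of the interior of $T$ to the $x$-space. A vertical line
over $D$ meets $\partial T$ in two points, and it does so transversally because it
lies in no supporting hyperplane. So the part of $\partial T$ over $D$ consists of
the graphs $S_1,S_2$ of two $C^1$-smooth functions $f_1>f_2$. Proposition
\ref{prop} gives a polynomial $P$ of degree two which vanishes on $S_1\cup S_2$
and is negative in the interior of $T$.

In fact $P$ vanishes on all of $\partial T$. Indeed, by strict convexity any other
point $p\in\partial T$ is the only point of $T$ on its vertical line. By
compactness, $(x,f_1(x))\to p$ as $x\in D$ tends to the projection of $p$.

The minimum $-c<0$ of $P$ on $T$ is thus attained at an interior point $p_0$, and
$P(p_0+v)=Q(v)-c$ for a quadratic form $Q$. Every ray from $p_0$ meets
$\partial T$ at one point $p_0+v$, and there $Q(v)=c$. Hence $Q$ is positive
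definite and $T=\{p_0+v\mid Q(v)\le c\}$. This proves Theorem \ref{thm:main}. By
Example \ref{ex}, the billiard is the standard one.

\section{Proof of Theorem \ref{thloc}}

Choose representatives of $U$ and $S$ so small that the hypothesis applies to all
$q\in U$ and all velocities $\nu(p)$, $p\in S$. As in \eqref{refl}, every
direction $\alpha_q$, $q\in U$, is then projective for any two disjoint open
pieces of $S$.

These directions fill an open neighbourhood $W$ of $\alpha_{O_U}$. To see this,
write $U$ near $O_U$ as the graph of a strictly convex function $\psi$ on a closed
ball centred at $0$, with $\psi(0)=0$ and $d_0\psi=0$. For every small linear
function $\xi$, the difference $\psi-\xi$ is positive on the boundary sphere and
zero at the centre. It therefore has an interior minimum, at which $d\psi=\xi$.

Take a $C^1$-smooth curve in $S$ leaving $O_S$ in the direction $\alpha_{O_U}$,
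and a point $O'\ne O_S$ on it so close to $O_S$ that the direction of the chord
$O_SO'$ belongs to $W$. By strict convexity the chord is transversal to $S$ at
both ends. In coordinates in which it is vertical, suitable neighbourhoods of
$O_S$ and $O'$ in $S$ are disjoint graphs over one ball. By Proposition
\ref{prop} they lie in the quadric $\{P=0\}$. In particular, so does the germ of
$S$ at $O_S$. Theorem \ref{thloc} is proved.

\section{Proof of Theorem \ref{thgen}}

Choose coordinates in which $O_1O_2$ is vertical. Since $O_1\neq O_2$ and both
germs are transversal to this line, they are represented by disjoint graphs of
$C^1$-smooth functions over one ball. By Proposition \ref{prop}, both lie in the
quadric $\{P=0\}$. Theorem \ref{thgen} is proved.

\end{document}
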